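\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\def\Ker{\operatorname{Ker}}
\def\Im{\operatorname{Im}}

\begin{document}
\title[The Torelli group of a non-orientable surface]
{The abelianization of the Torelli group of a non-orientable surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $g\ge31$, we compute the abelianization of the Torelli group of a non-orientable surface of genus $g$ with one boundary component, up to one summand of order at most two. Part of its torsion vanishes in the abelianized Torelli group of the orientation double cover, and is detected by the biquadratic residue symbol. We also determine the abelianization of the level $d$ mapping class group of the closed surface for every odd $d$.
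\end{abstract}
\maketitle

\section{Introduction}
Write $N_g$ and $\Sigma_g$ for the closed non-orientable and orientable surfaces of genus $g$, and $N_g^1$ and $\Sigma_g^1$ for the complements of an open disk in them. The mapping class group $\M(S)$ of such a surface $S$ acts on $H_1(S;\Z)$ and on $H_1(S;\Z/d)$. The kernels are {\em the Torelli group\/} $\I(S)$ and {\em the level $d$ mapping class group\/} $\Gamma_d(S)$. The subject of this paper is the abelianization of $\I(N_g^1)$.

For orientable surfaces of genus at least $3$, Johnson \cite{J} proved that the abelianization of the Torelli group is given by the Johnson and Birman--Craggs homomorphisms. His theorem underlies the computations of $H_1(\Gamma_d(\Sigma_g^1);\Z)$ by Sato \cite{Sa} and Putman \cite{P2}. For non-orientable surfaces, Hirose and Sato \cite{HS} computed $H_1(\Gamma_2(N_g);\Z)$, and Kobayashi and Omori \cite{KO} treated the twist subgroup of $\Gamma_2(N_g)$. Kobayashi \cite{K2} found generating sets at other levels. To our knowledge, the abelianization has not been computed for any level $d\ge3$ or for the Torelli group. For the latter, Hirose and Kobayashi, and Kobayashi in the case with boundary, found normal generators.

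\begin{theorem}[\cite{HK}, \cite{K1}]\label{thm:normal}
When $g\ge5$, each of $\I(N_g)$ and $\I(N_g^1)$ is normally generated in the mapping class group by
\begin{enumerate}
\item the twist about the boundary of a one-holed Klein bottle with non-orientable complement, and
\item a bounding pair map whose curves bound a two-holed torus.
\end{enumerate}
\end{theorem}

The orientation double cover is the obvious source of abelian quotients (see \cite{Ga}). Gluing a pair of pants to the double cover of $N_g^1$ gives $\Sigma_g^1$, and lifting mapping classes gives a homomorphism
\[
\rho:H_1(\I(N_g^1);\Z)\to H_1(\I(\Sigma_g^1);\Z).
\]
Let $\tau$ be its composition with the Johnson homomorphism. We prove the following counterpart of Johnson's theorem.

\begin{theorem}\label{thm:main}
When $g\ge31$, there is $\varepsilon=\varepsilon(g)\in\{0,1\}$ such that
\[
H_1(\I(N_g^1);\Z)\cong\Z^{(g-1)\binom g2+\binom{g-1}3}\oplus(\Z/2)^{g^2+\varepsilon}.
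\]
The torsion subgroup is $\Ker\tau$, and $\Ker\rho\cong(\Z/2)^{g+\varepsilon}$.
\end{theorem}

Thus the Johnson and Birman--Craggs homomorphisms of the double cover do not detect the whole abelianization. We have not determined $\varepsilon$. It is $0$ exactly when one explicit class vanishes, namely the image of the element \eqref{eq:eta}. The bound $31$ comes from general position arguments and has not been optimized.

For closed surfaces we obtain two consequences, neither of which involves $\varepsilon$.

\begin{corollary}\label{cor:closed}
When $g\ge31$, the group $H_1(\I(N_g);\Z)$ is the direct sum of a finite $2$-group and a free abelian group of rank
\[
(g-1)\binom{g-1}2+\binom{g-1}3-(g-1).
\]
If $g$ is even, the map $H_1(\I(N_g);\Z)\to H_1(\I(\Sigma_{g-1});\Z)$ is not injective.
\end{corollary}

\begin{corollary}\label{cor:level}
When $g\ge31$ and $d\ge3$ is odd,
\[
H_1(\Gamma_d(N_g);\Z)\cong(\Z/d)^{(g-1)\binom g2+\binom{g-1}3-g}.
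\]
\end{corollary}

In Section 2, we describe $\rho$. In Section 3, we apply Johnson's theorem to all orientable subsurfaces at once, and show that they generate a subgroup of finite index in $H_1(\I(N_g^1);\Z)$. In Section 4, we compute the torsion subgroup modulo $\Ker\rho$, and bound $\Ker\rho$ from above. The linear algebra needed for this is done in Appendix A.

In Section 5, we bound $\Ker\rho$ from below by using a four-fold cover, whose homology gives a representation in a symplectic group over $\Z[i]$. The idea of obtaining abelian quotients from a Prym representation is taken from Sato \cite{Sa}; representations arising from covers of non-orientable surfaces were studied by Deniz and Singhof \cite{DS}. Our invariant is a version of the power residue symbol of Kubota \cite{Ku} and Bass--Milnor--Serre \cite{BMS}. In Section 6, we prove the two corollaries.

\section{The homomorphism $\rho$}
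We assume $g\ge31$, and put $N=N_g^1$ and $A=H_1(\I(N);\Z)$.

Regard $N$ as a disk with $g$ crosscaps. Their cores form a basis $c_1,\dots,c_g$ of $H=H_1(N;\Z)$ with $[\partial N]=2c$, where $c=\sum c_i$. The mod $2$ intersection form identifies $c_i$ with the dual vector $c_i^*$. Let $G$ be the group of automorphisms of $H$ preserving $c$ and this form. In every genus, $\M(N)\to G$ is surjective. Indeed, the automorphism induced on $H/2c$ is realized by \cite{MP}, \cite{GP}, and the automorphisms $u\mapsto u+2\psi(u)c$ with $\psi(c)=0$ are realized by pushing the boundary along two-sided loops. Hence $A$ is a $G$-module.

Let $\tilde N$ be the orientation double cover, $\sigma$ its deck transformation, and $L=H_1(\tilde N;\Z)$. For $x\in L$, let $v_x\in H$ be its projection, and let $\psi_x(u)$ be the intersection number of $x$ with the full preimage of $u\in H$. Then $x\mapsto(v_x,\psi_x)$ identifies $L$ with
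\[
\{(v,\psi)\in H\oplus H^*\mid\psi(c)=0,\ v\equiv\psi\bmod2\},
\]
and $\sigma(v,\psi)=(v,-\psi)$. The elements
\[
a_{ij}=(c_i+c_j,\,c_i^*-c_j^*),\quad a_i=a_{i,i+1},\quad m_i=(2c_i,0),\quad\partial=(2c,0)
\]
are represented by lifts of simple closed curves, and
\begin{equation}\label{eq:basis}
a_1,\dots,a_{g-1},\ \sigma a_1,\dots,\sigma a_{g-1},\ m_g
\end{equation}
is a basis of $L$. Besides the intersection form, $L$ has the symmetric form $\langle x,y\rangle=x\cdot\sigma y$. Explicitly,
\[
x\cdot y=\tfrac12(\psi_x(v_y)-\psi_y(v_x)),\qquad
\langle x,y\rangle=\tfrac12(\psi_x(v_y)+\psi_y(v_x)).
\]
The symmetric form is even, is unimodular on $L/\partial$, and changes sign under $\sigma$. So $L\cong\HH^{g-1}\oplus\Z\partial$, where $\HH$ is the hyperbolic plane. We call a subset of $L$ {\em isotropic\/} if $\langle\ ,\ \rangle$ vanishes on its span, and write $x\perp y$ if $x\cdot y=\langle x,y\rangle=0$. If $x$ is a lift of a two-sided simple closed curve, then a twist about this curve induces the element $T_x\in G$ given by
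\[
T_x(u)=u+\psi_x(u)v_x\ \ (u\in H),\qquad T_x(y)=y+(x\cdot y)x+\langle x,y\rangle\sigma x\ \ (y\in L).
\]

We recall Johnson's theorem in the form given by Massuyeau and Meilhan. For a lattice $M$ with an alternating form, let $P(M)$ be the abelian group generated by $s$ and $\hat x$ ($x\in M$), subject to $2s=0$ and $\widehat{x+y}=\hat x+\hat y+(x\cdot y)s$. It is an extension of $M$ by $\Z/2$. If $M$ is the homology of an oriented surface, then $P(M)$ is the homology of the unit tangent bundle modulo twice the fiber $s$, and a simple loop $x$ framed by its tangent vector has class $\hat x+s$.

Let $\Y(M)$ be the abelian group generated by symbols $Y(p,p',p'')$ with entries in $P(M)$, which are additive in each entry, antisymmetric, and satisfy
\[
Y(p,p,p')=Y(s,p,p').
\]
If $\{p_i\}$ lifts a basis of $M$, then $\Y(M)$ is the direct sum of the free abelian group on the $Y(p_i,p_j,p_k)$ with $i<j<k$, and the $\Z/2$-vector space with basis
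\begin{equation}\label{eq:Bbasis}
Y(s,p_i,p_j)\ \ (i<j),\qquad Y(s,s,p_i),\qquad Y(s,s,s).
\end{equation}
The second summand is the kernel of the projection $\Y(M)\to\Lambda^3M$.

By a {\em handle push\/} we mean the mapping class obtained by regarding a one-holed torus as a disk and pushing it along a two-sided framed loop. A simple loop with its tangent framing gives $t_dt_{d'}^{-1}$, where $d\cup d'$ bounds a two-holed torus. The fiber gives the twist about the boundary of the one-holed torus.

\begin{theorem}[\cite{J}, \cite{MM}]\label{thm:johnson}
When $k\ge3$, there is a natural isomorphism $H_1(\I(\Sigma_k^1);\Z)\cong\Y(H_1(\Sigma_k^1;\Z))$ lifting the Johnson homomorphism. The push of a torus with symplectic basis $a,b$ along a framed loop of class $p$ corresponds to $Y(\hat a,\hat b,p)$.
\end{theorem}

Put $P=P(L)$, and let $B$ be the torsion subgroup of $\Y(L)$. The involution $\sigma$ acts on these groups by $\sigma\hat x=\widehat{\sigma x}$. All conjugates of the generators in Theorem \ref{thm:normal} lift to products of handle pushes in $\tilde N$. Therefore $\rho$ is well defined, and we have $G$-equivariant maps
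\[
\rho:A\to\Y(L),\qquad\tau:A\to\Lambda^3L.
\]

A lift of an orientable subsurface of $N$ is disjoint from its image under $\sigma$, so its homology is isotropic. This suggests the following definition. Let $\cZ$ be the abelian group generated by symbols $[p,p',p'']$ for {\em isotropic\/} triples in $P$, subject to those defining relations of $\Y(L)$ whose entries together form an isotropic set. There is an evident map $\cZ\to\Y(L)$. Define $C:\Lambda^3L\to L/2L$ by
\[
C(x\wedge y\wedge w)=\langle x,y\rangle w+\langle y,w\rangle x+\langle w,x\rangle y.
\]
The next proposition is proved in Appendix A.

\begin{proposition}\label{prop:Z}
The image of $\cZ\to\Lambda^3L$ is $\Ker C$. Its kernel $\cZ_0$ is annihilated by $2$, and there is an exact sequence
\[
0\to\Z/2\to\cZ_0\to B\to0.
\]
If $e_1,f_1,e_2,f_2\in P$ lift the standard bases of two of the hyperbolic planes in a decomposition $L=\HH^{g-1}\oplus\Z\partial$, then the subgroup $\Z/2$ is generated by
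\begin{equation}\label{eq:eta}
\begin{split}
\eta={}&[s,e_1+e_2,f_1-f_2]+[s,e_1+f_2,f_1-e_2]\\
&+[s,e_1,e_2]+[s,e_1,f_2]+[s,f_1,e_2]+[s,f_1,f_2].
\end{split}
\end{equation}
\end{proposition}

\section{A generating set for $H_1(\I(N_g^1);\Z)$}
In this section, we construct a homomorphism $J:\cZ\to A$ and bound its cokernel.

A {\em frame of genus $k$\/} is an isotropic sublattice $F\subset L$ of rank $2k$ on which the intersection form is unimodular. It gives a splitting $L=F\oplus\sigma F\oplus F^\perp$. Put $h=\lfloor(g-1)/2\rfloor\ge15$.

\begin{lemma}\label{lem:frames}
\begin{enumerate}
\item $G$ acts transitively on the symplectic bases of frames of genus $k$. In particular, every frame is the homology of a lift of a subsurface $\Sigma_k^1\subset N$, and is contained in a frame of genus $h$.
\item When $k\ge3$, the map $J_F:\Y(F)\to A$ given by such a subsurface and Theorem \ref{thm:johnson} depends only on the frame $F$. It is compatible with inclusions of frames, and satisfies $J_{\sigma F}\,\sigma=-J_F$ and $\rho J_F=1-\sigma$.
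\item For any $r$ vectors of $L$, a frame of genus $k\ge 2r$ contains a frame of genus $k-2r$ that is $\perp$ to them.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $x,y\in F$ we have $\psi_x(v_y)=x\cdot y$. Hence $H=v(F)\oplus H'$ with $H'=\bigcap_{x\in F}\Ker\psi_x$. This splitting is orthogonal mod $2$, and $c\in H'$. The form on $H'/2H'$ is non-degenerate and not alternating, so it has an orthonormal basis. The sum of this basis is the characteristic vector $c$ mod $2$. Since $c$ is primitive, the basis lifts to a basis of $H'$ with sum $c$. Matching these data for two symplectic bases gives the required element of $G$.

(2) Consider two embeddings of $\Sigma_k^1$ whose lifts induce the same map to $L$. They differ by some $f\in\M(N)$. Write $N=\Sigma_k^1\natural N'$ using the first embedding. Then $f$ is the identity on $v(F)$ and preserves $H'=H_1(N';\Z)$. After composing with an element of $\M(N')$, we have $f\in\I(N)$. This proves the independence, and the compatibility follows. The two formulas hold for handle pushes, because a symplectic basis $a,b$ of one lift of a torus gives the symplectic basis $\sigma b,\sigma a$ of the other.

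(3) The conditions are given by $2r$ linear forms on the frame, and the $2r$ vectors dual to them lie in a unimodular sublattice of genus $2r$.
\end{proof}

\begin{proposition}\label{prop:J}
There is a unique homomorphism $J:\cZ\to A$ that agrees with $J_F$ on the triples in $P(F)$ for every frame $F$ of genus $3$. It is $G$-equivariant, $J\sigma=-J$, and $\rho J(\theta)$ is the image of $(1-\sigma)\theta$ in $\Y(L)$.
\end{proposition}

\begin{proof}
Call an isotropic tuple $(x_1,\dots,x_r)$ in $L$ {\em good\/} if there are $y_j\in L$ with $x_i\cdot y_j=\delta_{ij}$ and $\langle x_i,y_j\rangle=0$. A tuple in $P$ is good if its image is.

We first show that a good tuple with $r\le4$ lies in a frame of genus $r$. By Lemma \ref{lem:frames}(3), there is a frame $F_1$ of genus $r$ that is $\perp$ to the $x_i$. Let $\{p_j,p_j^*\}$ be a symplectic basis of it. After projecting, we may assume $y_j\perp F_1$. By adding to $p_j$ suitable combinations of the $p_k^*$ and $\sigma p_k^*$, we get vectors $w_j$ whose Gram matrices for both forms are opposite to those of the $y_j$. Then the $x_i$ and $y_j+w_j$ span a frame.

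Next, we show that $J_F$ and $J_{F'}$ agree on a good triple $(x_i)$ contained in both $F$ and $F'$. We may assume that both frames have genus $3$, with bases $\{x_i,y_j\}$ and $\{x_i,y_j'\}$. There is a frame of genus $h-3\ge12$ in $F^\perp$. It contains a frame $F_1\oplus F_2$ of genus $3+3$ that is $\perp$ to $F'$. Let $\{p_j,p_j^*\}$ and $\{q_j,q_j^*\}$ be symplectic bases of $F_1$ and $F_2$. Let $K$ be spanned by the $x_i$ and $y_j+p_j$, and let $K'$ be spanned by the $x_i$ and
\[
y_j'+q_j-\sum_k\langle y_k,y_j'\rangle\,\sigma p_k^*.
\]
All terms of the chain
\[
F\subset F\oplus F_1\supset K\subset K+K'+\sum_j\Z q_j^*\supset K'\subset F'\oplus\sigma F_1\oplus F_2\supset F'
\]
are frames containing the $x_i$, which proves the claim.

Thus $J$ is defined on good triples, and is additive in an entry whenever the four vectors involved form a good tuple. We extend it one entry at a time. Say that $p$ is {\em new\/} for some vectors if its image in $L$ is a primitive vector of a frame of genus $1$ that is $\perp$ to them. New vectors exist for any five vectors. If $(x_1,\dots,x_r)$ is good, $(x_1,\dots,x_r,x)$ is isotropic, and $p$ is new for all of them, then $(x_1,\dots,x_r,x+p)$ is good.

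Fix a good pair $(x_1,x_2)$, and write $f(x)=J[x_1,x_2,x]$. For any $x$ such that $(x_1,x_2,x)$ is isotropic, define
\[
f(x)=f(x+p)-f(p),
\]
where $p$ is new for $x_1,x_2,x$. If $q$ is new for $x_1,x_2,x,p$, then
\[
f(x+p)+f(q)=f(x+p+q)=f(x+q)+f(p).
\]
Any two choices of $p$ admit a common $q$, so $f(x)$ is well defined. It agrees with the old value on good triples. It is additive, because $f(x+y+p+q)=f(x+p)+f(y+q)$ for successively chosen new $p$ and $q$. Taking $p$ new for all four vectors involved shows that the additivity in the other entries is retained. We repeat this for the second entry and then for the first. The result is a function on all isotropic triples that is additive in each entry.

The construction writes every isotropic triple as a combination of good ones. This gives antisymmetry, uniqueness, and the three asserted properties. For a triple in a frame $F$ of genus $3$, we can take the new vectors from a frame containing $F$, so $J$ agrees with $J_F$. Finally, $J[x,x,y]-J[s,x,y]$ is additive in $x$ and in $y$, and vanishes on good pairs. Hence it vanishes identically.
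\end{proof}

\begin{lemma}\label{lem:geometric}
\begin{enumerate}
\item The push of a torus in $N$, with lifted symplectic basis $a,b$, along any framed loop whose lift has class $p$ represents $J[\hat a,\hat b,p]$.
\item Let $S_0$ be a four-holed sphere contained in a subsurface $S=S_0\natural\Sigma_3^1$ of $N$, and let $x,y,w$ be the classes of three boundary curves of a lift of $S_0$. If two curves in $S_0$ have geometric intersection number $2$ there, the commutator of their twists represents $\pm J[\hat x,\hat y,\hat w]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $N=\Sigma_1^1\natural N'$. Both sides are homomorphisms $P(L')\to A$, where $L'=H_1(\tilde N';\Z)$. They agree on $P(F')$ for every frame $F'\subset L'$ of genus $2$. Such frames span $L'$, since each of the vectors $a_i$, $\sigma a_i$ and $a_1+m_4$ of $N'$ lies in one.

(2) Embed $S$ in some $\Sigma_k^1$ with connected complement. Then $\Y(H_1(S;\Z))$ injects into $H_1(\I(\Sigma_k^1);\Z)$. The commutator has Johnson image $\pm x\wedge y\wedge w$ and Birman--Craggs--Johnson image $\bar x\bar y\bar w$ \cite{Ch}, that is, its class is $\pm Y(\hat x,\hat y,\hat w)$. Putman \cite{P1} proved that, when $S$ has positive genus, the subgroup of $\M(S)$ acting trivially on the homology of the ambient surface is generated by the separating twists and bounding pair maps of that surface which are supported in $S$. Their curves bound subsurfaces of $S$, so they are products of handle pushes in $S$. Now apply (1) and the map $\Y(H_1(S;\Z))\to\cZ$ given by the lift of $S$.
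\end{proof}

Let $t_{ij}$ be the right-handed twist about a curve in the disk enclosing the $i$-th and $j$-th crosscaps. It lies in $\I(N)$, so the commutator of $t_{12}$ and $t_{23}$ vanishes in $A$. Lemma \ref{lem:geometric}(2) gives
\begin{equation}\label{eq:mmm}
J[\hat m_1,\hat m_2,\hat m_3]=0.
\end{equation}
For isotropic $a\perp u$, put $\ell(a,u)=[\hat a,\sigma\hat a,\hat u]\in\cZ$.

\begin{lemma}\label{lem:kappa}
The formula $\kappa(\gamma a_1,\gamma c_1)=\gamma[t_{12}]$ for $\gamma\in G$ defines a function on the orbit of $(a_1,c_1)$. We have $[t_{ij}]=\kappa(a_{ij},c_i)$ and, with a sign independent of $(a,v)$,
\begin{equation}\label{eq:taukappa}
\tau(\kappa(a,v))=\pm\,a\wedge\sigma a\wedge(2v,0).
\end{equation}
If $u$ is a primitive vector in a frame carried by the last $g-2$ crosscaps, then
\begin{equation}\label{eq:slide}
\kappa(a_1,c_1+v_u)=\kappa(a_1,c_1)\pm J\ell(a_1,u).
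\end{equation}
\end{lemma}

\begin{proof}
Write $N=K\natural N'$, where $K$ contains the first two crosscaps. If $\gamma$ fixes $a_1$ and $c_1$, then it fixes $c_2$. On $H_1(N';\Z)$ it has the form $w\mapsto\gamma'w+2\psi(w)(c_1+c_2)$, where $\gamma'$ is induced by an element of $\M(N')$ and $\psi(c_3+\dots+c_g)=0$. The second term is realized by pushing $K$ along two-sided loops. So $\gamma$ is induced by a mapping class commuting with $t_{12}$, and $\kappa$ is well defined. Braids of crosscaps permute the $c_i$, which gives the formula for $[t_{ij}]$. The lift of $t_{12}$ is a bounding pair map with boundary class $a_1+\sigma a_1$ and symplectic pair $a_1,m_1$, which gives \eqref{eq:taukappa}.

By Lemma \ref{lem:frames}(1) for $N'$, it suffices to prove \eqref{eq:slide} for one $u$. Cut $K$ along its non-separating two-sided curve. Join the resulting pair of pants by a band to a collar of a non-separating curve in a one-holed torus in $N'$. We obtain a four-holed sphere, and three boundary classes of a lift are $\pm a_1,\pm\sigma a_1,\pm u$. It contains $\partial K$ and a curve of class $a_1+u$ meeting $\partial K$ twice. By Lemma \ref{lem:geometric}(2), $(T_{a_1+u}-1)[t_{12}]=\pm J\ell(a_1,u)$. Now $T_{a_1}$ fixes $[t_{12}]$, and $T_{a_1+u}T_{a_1}^{-1}$ sends $(a_1,c_1)$ to $(a_1,c_1+v_u)$.
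\end{proof}

The first three crosscaps span a copy of $\Sigma_1^1\natural N_1^1$. Its torus carries $a_1,a_2$, and the boundary of its M\"obius band lifts to $m_0=m_1+m_2+m_3$. Since the twist about the boundary of a M\"obius band is trivial, the boundary twist of this subsurface is a handle push. Hence the lantern relation gives
\begin{equation}\label{eq:lantern}
[t_{12}]+[t_{23}]+[t_{13}]=\pm J[\hat a_1,\hat a_2,\hat m_0+s].
\end{equation}

\begin{lemma}\label{lem:cokernel}
The group $\bar A=A/J(\cZ)$ is annihilated by $2$. It is generated by the $g-1$ elements $[t_{i,i+1}]$ and by $\nu=\kappa(a_1+m_g,c_1)-\kappa(a_1,c_1)$.
\end{lemma}

\begin{proof}
We compute in $\bar A$. By Theorem \ref{thm:normal} and Lemma \ref{lem:geometric}(1), it is generated by the $\kappa(a,v)$. If $\kappa(a_1,v)$ is defined, then $v-c_1$ is a combination of $c_1+c_2$ and of vectors $v_u$ as in \eqref{eq:slide}. The elements $T_{a_1}$ and $T_{a_1+u}T_u^{-1}$ fix $a_1$ and the class of $t_{12}$ in $\bar A$, and a product of them sends $c_1$ to $v$. So the class of $\kappa(a,v)$ depends only on $a$, and we denote it by $\kappa(a)$.

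By \eqref{eq:lantern}, $[t_{ij}]+[t_{jk}]+[t_{ik}]=0$ for distinct $i,j,k$. These relations imply $2[t_{ij}]=2[t_{kl}]$ for disjoint pairs, hence for all pairs, and so $6[t_{12}]=0$. Pushing the Klein bottle $K$ through the fifth crosscap inverts $t_{12}$ and fixes $t_{34}$, so $4[t_{12}]=0$. Therefore $2\bar A=0$. This push and the transposition of the first two crosscaps also give $\kappa(-a)=\kappa(\sigma a)=\kappa(a)$.

Put $\nu'=\kappa(a_1)+\kappa(a_2)+\kappa(a_1+a_2)$. Since $-\sigma a_{13}=a_1+a_2-m_0$, relation \eqref{eq:lantern} gives
\[
\nu'=\kappa(a_1+a_2-m_0)+\kappa(a_1+a_2).
\]
The element $\nu'$ is fixed by the mapping classes supported outside the torus carrying $a_1,a_2$, and one of these sends $-m_0$ to $m_g$. It is also fixed by a mapping class of that torus which cyclically permutes $\pm a_1,\pm a_2,\pm(a_1+a_2)$. Hence
\[
\nu'=\kappa(a_2+m_g)+\kappa(a_2)=\kappa(a_1+m_g)+\kappa(a_1)=\nu.
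\]
By the generating set of $\M(N)$ in \cite{PS}, $G$ is generated by the $T_{a_i}$, by $T_{a_1+a_3}$, and by the transposition of $c_{g-1}$ and $c_g$. Each of these fixes two of $a_1,a_2,m_g$. So $\nu$ is $G$-invariant, and
\begin{equation}\label{eq:quadratic}
\kappa(a+b)=\kappa(a)+\kappa(b)+\nu
\end{equation}
whenever $a,b$ is a basis of a frame.

Let $V\subset\bar A$ be spanned by $\nu$ and the $\kappa(a_i)$. It contains all $[t_{ij}]$. The first four crosscaps span a copy of $\Sigma_1^1\natural K'$, where $K'$ is a one-holed Klein bottle whose two-sided curve lifts to $a_1+a_3$. The boundary twist of this subsurface is a product of six twists $t_{ij}$, and differs from the twist about $\partial K'$ by a handle push. Hence $\kappa(a_1+a_3)\in V$. By \eqref{eq:quadratic}, each of the above generators of $G$ now preserves $V$. Thus $V=\bar A$.
\end{proof}

\section{An upper bound}
Define elements of $\cZ_0$ by
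\[
z_0=[s,s,s],\qquad z_i=[s,\hat a_i,\sigma\hat a_i]\ \ (1\le i\le g-1),\qquad z_g=[s,s,\hat m_g].
\]
The goal of this section is to show that $\Ker\rho$ is generated by the images of $z_1,\dots,z_g$ and $\eta$.

\begin{lemma}\label{lem:torsion}
The group $A$ is finitely generated of rank $(g-1)\binom g2+\binom{g-1}3$, and its torsion subgroup is $\Ker\tau=J(\cZ_0)$. Moreover,
\begin{equation}\label{eq:kertau}
\Ker(\tau J)=(1+\sigma)\cZ+\Z[\hat m_1,\hat m_2,\hat m_3]+\cZ_0.
\end{equation}
\end{lemma}

\begin{proof}
The involution $\sigma$ permutes, up to sign, the monomial basis of $\Lambda^3L$ obtained from \eqref{eq:basis}. The only monomials not in free orbits are the $a_i\wedge\sigma a_i\wedge m_g$, and $\sigma$ negates them. Consequently, these monomials form a $\Z/2$-basis of $\Ker(1+\sigma)/\Im(1-\sigma)$, and
\begin{equation}\label{eq:tate}
\Ker(1-\sigma)=(1+\sigma)\Lambda^3L.
\end{equation}
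Note also that all $m_i$ have the same non-zero class in $L/(2L+(1+\sigma)L)$.

By Propositions \ref{prop:Z} and \ref{prop:J}, $\tau J(\cZ)=(1-\sigma)\Ker C$. We claim that the $g$ generators in Lemma \ref{lem:cokernel} have independent images under $\tau$ modulo this subgroup. By \eqref{eq:taukappa},
\[
\tau[t_{i,i+1}]\equiv a_i\wedge\sigma a_i\wedge m_g\bmod\Im(1-\sigma),\qquad
\tau(\nu)=\pm(1-\sigma)(a_1\wedge m_g\wedge m_1).
\]
If $\tau(\nu)$ lay in $(1-\sigma)\Ker C$, then by \eqref{eq:tate} the vector $C(a_1\wedge m_g\wedge m_1)=m_g$ would lie in $(1+\sigma)(L/2L)$, which is false. This proves the claim, and hence $\Ker\tau\subset J(\cZ)$.

Let $\theta\in\Ker(\tau J)$. By \eqref{eq:tate}, its image in $\Lambda^3L$ is $(1+\sigma)\theta'$ for some $\theta'$, and $C(\theta')$ is fixed by $\sigma$. After adding an element of $(1-\sigma)\Lambda^3L$ to $\theta'$, we may assume that $C(\theta')$ is $0$ or $m_3$. Since
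\[
m_1\wedge m_2\wedge m_3=(1+\sigma)(m_1\wedge a_1\wedge m_3),\qquad C(m_1\wedge a_1\wedge m_3)=m_3,
\]
Proposition \ref{prop:Z} gives \eqref{eq:kertau}. By \eqref{eq:mmm} and $J\sigma=-J$, it follows that $\Ker\tau=J(\cZ_0)$, which is finite.

Finally, $\tau(A)$ has finite index in the $(-1)$-eigenspace of $\sigma$ in $\Lambda^3L$. The $(+1)$- and $(-1)$-eigenspaces in $L$ have ranks $g$ and $g-1$, and this gives the rank.
\end{proof}

\begin{lemma}\label{lem:upper}
We have $\rho(\Ker\tau)\cong(\Z/2)^{g^2-g}$, and $\Ker\rho$ is generated by $J(z_1),\dots,J(z_g)$ and $J(\eta)$.
\end{lemma}

\begin{proof}
The involution $\sigma$ permutes the basis \eqref{eq:Bbasis} of $B$ obtained from \eqref{eq:basis}. Among its $2g^2-g+1$ elements, the fixed ones are the images of $z_0,\dots,z_g$. So there are $g^2-g$ free orbits, and $\rho(\Ker\tau)=(1+\sigma)B$ has this dimension. By \eqref{eq:kertau} and Proposition \ref{prop:Z},
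\begin{equation}\label{eq:kerrho}
\Ker(\rho J)=(1+\sigma)\cZ+\Z[\hat m_1,\hat m_2,\hat m_3]+\Z\eta+\sum_{i=0}^g\Z z_i.
\end{equation}
It remains to show that $J(z_0)$ is redundant.

Define $q:P\to\Z/2$ by $q(s)=1$ and $q(\hat x)=0$ for the vectors $x$ in \eqref{eq:basis}. Define $\mu:\Y(L)\to\Z/2$ by $\mu(Y(p,p',p''))=q(p)q(p')q(p'')$, and pull it back to $\cZ$. We have $q\sigma=q$ and $q(\hat m_i)=0$ for all $i$. So $\mu(z_0)=1$, and $\mu$ vanishes on the other generators in \eqref{eq:kerrho}. It therefore suffices to find $r\in\Ker J$ with $\mu(r)=1$.

We first note that $q$ is invariant under every $\gamma\in G$ with $\gamma\equiv1\bmod2$. Indeed, for $x\in L$ the vector $w=\gamma x-x$ has the form $(2v,2\psi)$. It is the sum of a combination of the $m_i$ and a vector $y-\sigma y$, and these two have even intersection number. So $q(\hat w)=0$. Moreover, $x\cdot w\equiv\langle x,w\rangle=-\frac12\langle w,w\rangle=-2\psi(v)\bmod2$. Hence $q(\widehat{\gamma x})=q(\hat x)$.

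For $u\in\{a_5,a_6,a_5+a_6\}$, define $\delta_u,\gamma_u\in G$ by
\[
\delta_u=T_{a_1+a_3+u}T_{a_1+a_3}^{-1},\qquad\gamma_u(w)=w+2(c_3^*-c_4^*)(w)\,v_u\quad(w\in H).
\]
The element $\delta_u$ fixes $a_1,a_2$, and sends $c_1,c_2,c_3$ to $c_1+v_u$, $c_2-v_u$, $c_3+v_u$. Both $\delta_u$ and $\gamma_u$ send $a_{13}$ to $a_{13}+u+\sigma u$, and $\gamma_u$ fixes $c_1+v_u$. Hence
\[
\delta_u[t_{13}]=\gamma_u\,\kappa(a_{13},c_1+v_u).
\]
Apply $\delta_u-1$ to \eqref{eq:lantern}, and use \eqref{eq:slide} with the first three crosscaps permuted. We obtain $(\gamma_u-1)[t_{13}]=J(\theta_u)$, where
\[
\theta_u=\pm[\hat a_1,\hat a_2,\hat u+\sigma\hat u]\pm\ell(a_1,u)\pm\ell(a_2,u)\pm\gamma_u\ell(a_{13},u).
\]
Since $a_{13}=a_1+a_2-m_2$, we have $q(\hat a_{13})=1$, and so $\mu(\theta_u)=q(\hat u)$. Now $\gamma_{a_5+a_6}=\gamma_{a_5}\gamma_{a_6}$, so the element
\[
r=\theta_{a_5+a_6}-\theta_{a_5}-\gamma_{a_5}\theta_{a_6}
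\]
lies in $\Ker J$. As $a_5\cdot a_6$ is odd, $\mu(r)=q(s)=1$.
\end{proof}

\section{A lower bound}
In this section, we prove the following lemma.

\begin{lemma}\label{lem:lower}
The classes $J(z_1),\dots,J(z_g)$ are linearly independent over $\Z/2$ modulo $J(z_0)$ and $J(\eta)$.
\end{lemma}

Lemmas \ref{lem:upper} and \ref{lem:lower} show that $\Ker\rho$ has dimension $g$ if $J(\eta)=0$, and $g+1$ otherwise. With Proposition \ref{prop:Z} and Lemma \ref{lem:torsion}, this completes the proof of Theorem \ref{thm:main}.

We begin with an arithmetic statement. Let $E$ be a free $\Z[i]$-module of finite rank with a unimodular alternating form $\omega$. Put
\[
\Delta=\{f\in Sp(E)\mid f\equiv1\bmod2,\ \ \Im\omega(fx,x)\equiv0\bmod4\ \text{ for all }x\in E\},
\]
where $\Im$ denotes the imaginary part. This is a subgroup of $Sp(E)$. For $y\in E$, put $S_y(x)=x+i\,\omega(y,x)y$.

\begin{lemma}\label{lem:symbol}
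If $\omega(a,b)=i$, then $S_{a+b}^4S_a^{-4}S_b^{-4}\notin[\Delta,\Delta]$.
\end{lemma}

\begin{proof}
Let $\cO=\Z_2[i]$ be the ring of $2$-adic Gaussian integers, and let $\{\ ,\ \}$ be the Hilbert symbol of $\Q_2(i)$ with values in the group $\mu_4$ of fourth roots of unity. For $u,u'\in1+2\cO$ and $w=1+4(j+ki)$ with $j,k\in\Z_2$, biquadratic reciprocity and its supplements \cite[Chapter 9]{IR} give
\begin{equation}\label{eq:hilbert}
\begin{gathered}
\{u,u'\}^2=1,\qquad\{u,w\}=1,\qquad\{i,w\}=(-1)^j,\\
\{1+i,w\}^2=(-1)^{j+k},\qquad\{2,w\}=(-1)^k.
\end{gathered}
\end{equation}

Push out the Steinberg extension of $SL(\Q_2(i))$ along the Hilbert symbol, to get a central extension by $\mu_4$. We refer to \cite[\S\S9--12]{Mi} for computations in this group. Since $K_2(\Z[i])=0$ \cite{Ta}, the group $SL(\Z[i])$ lifts to the extension, with elementary matrices going to Steinberg generators. Extend $a,-ib$ to a symplectic basis of $E$, and regard $\Delta$ as a subgroup of the extension.

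For a root $\alpha$ of the symplectic group, let $x_\alpha(r)$ and $h_\alpha(w)$ be the standard lifts of the root and coroot elements. For a long root they are Steinberg's elements $x_{jk}(r)$ and $h_{jk}(w)$. For a short root they are products of two commuting such elements. If $w=1+rr'\in1+4\cO$ and $r\ne0$, then
\begin{equation}\label{eq:rankone}
x_\alpha(r)x_{-\alpha}(r')=\{r,w\}^{\pm n}\,x_{-\alpha}(r'/w)\,h_\alpha(w)\,x_\alpha(r/w),
\end{equation}
where $n=1$ for a long root and $n=2$ for a short root. Here we used $\{-1,w\}=1$.

Let $U_\alpha$ consist of the $x_\alpha(r)$ with $r\in2\cO$ if $\alpha$ is short, and with $r\in2\Z_2+4i\Z_2$ if $\alpha$ is long. Let $U^\pm$ be generated by the $U_\alpha$ with $\pm\alpha>0$. Let $D$ be generated by the $h_\alpha(w)$ with $w\in1+4\cO$. By \eqref{eq:hilbert}, $D$ is abelian and meets $\mu_4$ trivially. We claim that $X=U^-DU^+$ is a group.

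First, the symbol in \eqref{eq:rankone} is trivial for elements of $U_\alpha$ and $U_{-\alpha}$. If $\alpha$ is short, then $\{r,w\}^2=(-1)^{e(j+k)}$, where $e$ is the $(1+i)$-adic valuation of $r$. If $j+k$ is odd, then $rr'/4$ is a unit, and so $e=2$. If $\alpha$ is long, then $k$ is even. When $r$ or $r'$ lies in $2(1+2\cO)$, we use \eqref{eq:hilbert} and $\{r,w\}\{r',w\}=1$. Otherwise both lie in $4\cO$, and $w\in1+16\cO$ is a fourth power. It follows that $U_\alpha DU_{-\alpha}=U_{-\alpha}DU_\alpha$.

We now argue as in \cite[\S6.4]{BT}. For a simple root $\alpha$, let $V^\pm$ be generated by the $U_{\pm\beta}$ with $\beta>0$ and $\beta\ne\alpha$. Commutators of our root groups for non-opposite roots have parameters in $4\cO$. Hence $U_\alpha$, $U_{-\alpha}$ and $D$ normalize $V^\pm$, and
\[
X=V^-(U_{-\alpha}DU_\alpha)V^+=V^-(U_\alpha DU_{-\alpha})V^+.
\]
So $X$ does not depend on the choice of positive roots. It is therefore stable under left multiplication by $D$ and by every $U_\alpha$, which proves the claim. By the uniqueness of the Gauss decomposition, $X\cap\mu_4=1$.

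Let $\tilde D$ be generated by $\mu_4$ and the $h_\alpha(u)$ with $\alpha$ long and $u\in1+2\cO$. It normalizes $X$. It is abelian, since its commutators are generated by the $\{u,u'\}^2$. An element $f\in\Delta$ has a Gauss decomposition whose factors are congruent to $1$ mod $2$. Modulo $4$, its long root parameters are the numbers $\pm\omega(fx,x)$ for the basis vectors $x$. Hence $\Delta\subset\tilde DX$, and $[\Delta,\Delta]\subset X$.

For a suitable long root $\alpha$, we have $S_a=x_\alpha(i)$ and $S_b=x_{-\alpha}(i)$. Thus $S_a^4,S_b^4\in X$. On the other hand, \eqref{eq:rankone} gives
\[
S_{a+b}^4=x_\alpha(-i)x_{-\alpha}(4i)x_\alpha(i)=\{-i,5\}^{\pm1}\,x_{-\alpha}(4i/5)\,h_\alpha(5)\,x_\alpha(4i/5).
\]
Since $\{-i,5\}=-1$, this element is not in $X$.
\end{proof}

Suppose now that $g$ is even. Define $\phi:H_1(N_g;\Z)\to\Z/4$ by $\phi(c_j)=(-1)^j$. Let $\hat N\to N_g$ be the corresponding cover, and $\lambda$ the generator of its deck group. It is a double cover of $\Sigma_{g-1}$, and $\lambda$ reverses the orientation. Let $E$ be the torsion-free quotient of $H_1(\hat N;\Z)/(1+\lambda^2)$, with $i$ acting as $\lambda$, and put
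\[
\omega(x,y)=i\sum_{k=0}^3(-i)^k\,(x\cdot\lambda^ky).
\]
This form is $\Z[i]$-bilinear and alternating. Its imaginary part $x\cdot(y-\lambda^2y)$ is the unimodular Prym form of $\hat N\to\Sigma_{g-1}$, so $\omega$ is unimodular. The lifts fixing the preimage of $\partial N$ give a homomorphism $\Pi:\I(N)\to Sp(E)$. If a two-sided simple closed curve lifts to a closed curve of class $y\in E$, then the twist about it acts as $S_y^{\pm1}$.

\begin{lemma}\label{lem:prym}
When $g$ is even, $\Pi(\I(N))\subset\Delta$. The induced map $A\to H_1(\Delta;\Z)$ annihilates $J(z_0)$ and $J(\eta)$, and sends $J(z_g)$ to the class of $S_{a+b}^4S_a^{-4}S_b^{-4}$ for some $a,b$ with $\omega(a,b)=i$.
\end{lemma}

\begin{proof}
The two congruences defining $\Delta$ also define a subgroup of the integral symplectic group of $(E,\Im\omega)$, and this subgroup contains $-1$. So it suffices to check them for lifts of bounding pair maps, which generate $\I(\Sigma_{g-1})$.

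If the cover $\hat N\to\Sigma_{g-1}$ is non-trivial on the two curves, then $E$ is the orthogonal sum of two sublattices carried by the two sides. A lift acts as $\pm1$ on each of them, so both congruences hold. Otherwise the curves lift to disjoint curves of classes $y,y'\in E$. Since $E$ is the torsion-free quotient of the twisted homology of $\Sigma_{g-1}$, whose reduction mod $2$ embeds in $H_1(\Sigma_{g-1};\Z/2)$, we have $y\equiv y'\bmod2$. A lift $f$ is the quotient of the transvections along $y$ and $y'$. Hence $f\equiv1\bmod2$, and $\pm\Im\omega(fx,x)=(\Im\omega(y,x))^2-(\Im\omega(y',x))^2$ is divisible by $4$.

Let $F$ be the frame of genus $h$ spanned by $a_1,\dots,a_{g-2}$, and put $L_1=F\oplus\sigma F$. The construction in Proposition \ref{prop:J} can be carried out in $L_1$. It writes any symbol with entries in $P(L_1)$ as a combination of symbols in frames contained in $L_1$. The cover $\hat N$ is trivial over a subsurface realizing such a frame, so $\Pi$ annihilates the Torelli group of that subsurface. Since $L_1\cong\HH^{g-2}$, the elements $z_0$, $\eta$ and $[s,s,\hat a_1]$ all have zero image.

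Thus $z_g$ has the same image as $[s,s,\hat x]$, where $x=a_1+m_g$. Put $y=a_2$, $a=a_5$ and $b=a_4$, and realize the frame spanned by $x,y,a,b$ by a subsurface $\Sigma$ of genus $2$. The cover is trivial over $\Sigma$ cut along a curve of class $y$. Choosing one sheet, we regard $y,a,b$ as elements of $E$, with $\omega(a,b)=i$ and $\omega(y,a)=\omega(y,b)=0$. For $u\in\{0,a,b,a+b\}$, take a one-holed torus in $\Sigma$ spanned by a curve of class $x$ and a curve of class $y+u$ in the cut surface. The twist about its boundary represents $J[s,\hat x,\hat y+\hat u]$, which has order at most $2$. The boundary lifts to $\pm(1-\lambda^2)(y+u)=\pm2(y+u)$, so the twist acts as $S_{y+u}^{\pm4}$. Since $\widehat{a+b}-\hat a-\hat b=s$, the image of $z_g$ is
\[
[S_{y+a+b}^4]-[S_{y+a}^4]-[S_{y+b}^4]+[S_y^4].
\]

For $w\in\Z a+\Z b$, define $R_w(v)=v+i\omega(y,v)w+i\omega(w,v)y$. Then $R_{2w}\in\Delta$, and
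\[
S_{y+u}^4=S_y^4S_u^4R_{4u},\qquad R_wR_{w'}=R_{w+w'}S_y^{\,i\omega(w,w')}.
\]
In particular, $S_y^8$ is a commutator of $R_{2a}$ and $R_{2b}$, and so $[R_{4a+4b}]=[R_{4a}]+[R_{4b}]$. The image of $z_g$ is therefore $[S_{a+b}^4]-[S_a^4]-[S_b^4]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
Let $A'$ be the quotient of $A$ by $J(z_0)$ and $J(\eta)$. By Proposition \ref{prop:Z}, $J$ induces a $G$-equivariant map $B\to A'$, which vanishes on $(1+\sigma)B$ and on $Y(s,s,s)$. Let $e(x)\in A'$ be the image of $Y(s,\hat x,\sigma\hat x)$. Expanding $\widehat{x+y}$ shows that $e:L\to A'$ is a homomorphism. It sends $a_i$ to $J(z_i)$, and every $m_j$ to $J(z_g)$.

Suppose that $e(x)=0$, where $x$ is the sum of a non-empty subset of $\{a_1,\dots,a_{g-1},m_g\}$. The maps $J$ and $e$ are compatible with adding crosscaps. So $e(x)=0$ also holds in some even genus $g'\ge g+2$. In that genus $e(m_j)\ne0$, by Lemmas \ref{lem:symbol} and \ref{lem:prym}. Hence $x\ne m_g$, and $c_j^*(v_x)$ is odd for some $j\le g$. The element
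\[
w\mapsto w+2(c_j^*-c_{g+1}^*)(w)\,c_{g+2}
\]
of $G$ adds an odd multiple of $m_{g+2}$ to $x$. It follows that $e(m_{g+2})=0$, a contradiction.
\end{proof}

\section{Closed surfaces}
Put $\bar L=L/\partial=H_1(\Sigma_{g-1};\Z)$, and let $\Omega\in\Lambda^2\bar L$ be the symplectic element. Let $W$ be the $(-1)$-eigenspace of $\sigma$ in $(\Lambda^3\bar L/\Omega\wedge\bar L)\otimes\Z[1/2]$. Both eigenspaces in $\bar L$ have rank $g-1$, and $\sigma\Omega=-\Omega$. So $W$ is a free $\Z[1/2]$-module of the rank stated in Corollary \ref{cor:closed}.

\begin{proof}[Proof of Corollary \ref{cor:closed}]
By Theorem \ref{thm:normal}, $A\to H_1(\I(N_g);\Z)$ is surjective. By Lemma \ref{lem:torsion} and its proof, $\tau$ identifies $A\otimes\Z[1/2]$ with the $(-1)$-eigenspace in $\Lambda^3L\otimes\Z[1/2]$. The projection of this eigenspace onto $W$ factors through $H_1(\I(N_g);\Z[1/2])$, by means of the Johnson homomorphism of $\Sigma_{g-1}$. We show that the kernel of the projection dies in $H_1(\I(N_g);\Z[1/2])$.

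This kernel is spanned by $(1-\sigma)(\Lambda^2L\wedge\partial)$ and by lifts of the $\Omega\wedge m_j$. After inverting $2$, $\Lambda^2L$ is spanned by isotropic pairs (Lemma \ref{lem:Zk}), hence by good pairs, hence by the $a\wedge b$ for bases $a,b$ of frames. The corresponding classes $J[\hat a,\hat b,\hat\partial]$ die, because they are pushes along loops that become null-homotopic. The twist about a curve enclosing all crosscaps but the $j$-th maps to $\pm\Omega\wedge m_j$ in $\Lambda^3\bar L$. It also dies, because this curve bounds a M\"obius band in $N_g$. Therefore
\begin{equation}\label{eq:closed}
H_1(\I(N_g);\Z[1/2])\cong W,
\end{equation}
which gives the first assertion.

If $g$ is even, $\Pi$ descends to a homomorphism $\I(N_g)\to\Delta/\{\pm1\}$. The element in Lemma \ref{lem:symbol} and all commutators in $\Delta$ are congruent to $1$ mod $4$, while $-1$ is not. Hence $J(z_g)\in\Ker\rho$ remains non-zero in $H_1(\I(N_g);\Z)$.
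\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:level}]
Write $\Gamma_d=\Gamma_d(N_g)$ and $\I=\I(N_g)$, and consider the exact sequence
\[
H_1(\I;\Z)\to H_1(\Gamma_d;\Z)\to H_1(\Gamma_d/\I;\Z)\to0.
\]
We use two results of \cite{Sa}, \cite{P2} for odd $d$ and $k\ge3$: the group $H_1(\Gamma_d(\Sigma_k^1);\Z)$ is annihilated by $d$, and the Johnson homomorphism mod $d$ extends to $\Gamma_d(\Sigma_k)$.

The $d$-th powers of twists act trivially on $H_1(\Gamma_d;\Z)$. By \eqref{eq:quadratic}, $(T_a^d-1)\kappa(b)=\kappa(a)+\nu$ in $\bar A$, and by \eqref{eq:lantern} these elements generate $\bar A$. So the image of $H_1(\I;\Z)$ is that of $J(\cZ)$. It comes from orientable subsurfaces, and is thus annihilated by $d$. By \eqref{eq:closed}, it is a quotient of $W/dW$.

Since $\bar L\otimes\Z[1/2]$ is the sum of $H_1(N_g;\Z[1/2])$ and its dual, $\Gamma_d$ lifts into $\Gamma_d(\Sigma_{g-1})$. The Johnson homomorphism mod $d$, followed by the projection to the $(-1)$-eigenspace, is a retraction $H_1(\Gamma_d;\Z)\to W/dW$. Hence
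\[
H_1(\Gamma_d;\Z)\cong W/dW\oplus H_1(\Gamma_d/\I;\Z).
\]

The group $\Gamma_2/\I$ is the level $2$ subgroup of $GL_{g-1}(\Z)$ (\cite{MP}; see \cite[Section 3]{HK}). So $\Gamma_{2d}/\I$ is the level $2d$ subgroup, and its commutator subgroup is $\Gamma_{4d^2}/\I$ \cite{LS}. Thus $\Gamma_d/\I$ has the same abelianization as
\[
\Gamma_d/\Gamma_{4d^2}\cong(\Gamma_d/\Gamma_{4d})\times\mathfrak{sl}_{g-1}(\Z/d).
\]
Since $\Gamma_4$ maps onto $SL_{g-1}(\Z/d)$, the group $\Gamma_4\Gamma_d$ consists of all mapping classes of determinant $1$. This is the twist subgroup, which is perfect for $g\ge7$ \cite{St}. Hence its quotient $\Gamma_d/\Gamma_{4d}$ is perfect, and $H_1(\Gamma_d/\I;\Z)\cong(\Z/d)^{(g-1)^2-1}$. Adding the rank of $W$ gives the result.
\end{proof}

\appendix
\section{The group of isotropic triples}
We prove Proposition \ref{prop:Z}. For a lattice $M$ with an even symmetric form, let $\cZ_k(M)$ be generated by alternating symbols $[x_1,\dots,x_k]$ of isotropic $k$-tuples, additive in each entry whenever all the vectors involved form an isotropic set. Similar generation problems over finite fields occur in the theory of polar Grassmannians; see \cite{Co}. Let $C$ denote the contraction $\Lambda^kM\to\Lambda^{k-2}M\otimes\Z/2$ with the form.

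\begin{lemma}\label{lem:Zk}
Let $k\le3$ and $n\ge k+5$, and let $M$ be $\HH^n$ or $\HH^n\oplus\Z\partial$. The map $\cZ_k(M)\to\Lambda^kM$ has image $\Ker C$. It is injective for $k\le2$, and its kernel has order at most $2$ for $k=3$.
\end{lemma}

\begin{proof}
Since $\cZ_k(\HH^n\oplus\Z\partial)=\cZ_k(\HH^n)\oplus\cZ_{k-1}(\HH^n)$, we may assume $M=\HH^n$. Let $e_j,f_j$ be its standard basis. The letters $u,v,w$ will denote vectors $\pm e_j,\pm f_j$ with distinct indices, and $u^*$ is the vector of this kind with $\langle u,u^*\rangle=1$. A {\em monomial\/} is a symbol $[u]$, $[u,v]$ or $[u,v,w]$.

The isometry
\[
E_{u,v}(x)=x+\langle x,v\rangle u-\langle x,u\rangle v
\]
sends $v^*$ to $v^*+u$ and $u^*$ to $u^*-v$, and fixes the other basis vectors. The group $\mathcal E$ generated by these isometries is transitive on primitive isotropic vectors. Indeed, its subgroup $SL_n(\Z)$ moves such a vector into $\Z e_1+\Z f_2$, and another copy of $SL_2(\Z)$ moves it to $e_1$. By induction, $\mathcal E$ is transitive on bases of primitive isotropic sublattices of rank $k$. So an $\mathcal E$-invariant subgroup containing a monomial is all of $\cZ_k(M)$.

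For a primitive isotropic vector $x$, let $D_x$ be the span of the symbols with first entry $x$. It is a quotient of $\cZ_{k-1}(x^\circ/x)$, where $x^\circ$ is the orthogonal complement of $x$, and $x^\circ/x\cong\HH^{n-1}$. For $x=u+v$, a hyperbolic basis of $x^\circ/x$ consists of $u,\,u^*-v^*$ and the pairs $e_j,f_j$ with other indices.

For $k=1$, the span of the monomials is $\mathcal E$-invariant, which proves the assertion.

Let $k=2$. By the previous case, $D_u$ is spanned by monomials, and $D_{u+v}$ is contained in the span of the monomials and $H(u,v)=[u+v,u^*-v^*]$. Modulo monomials, we have $H(u,v)\equiv[u+v+w,u^*-v^*]$, and hence
\[
H(u,v)+H(v,w)\equiv H(u,w),\qquad H(v,u)=-H(u,v).
\]
The complex of sets of vectors with distinct indices is a join of $n$ discrete sets, so it is simply connected. Therefore $H(u,v)\equiv t(u)-t(v)$ for some function $t$. The identity $H(-u,v)=H(v^*,u^*)$ gives
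\[
t(-u)+t(u^*)=t(v)+t(v^*).
\]
So $t(v)+t(v^*)$ is independent of $v$, and $t(-u)=t(u)$.

Let $\cZ'$ be the span of the monomials and all $H(u,v)$. By these relations, $\cZ'$ is spanned by the monomials and those $H(w,w')$ for which a given $E_{u,v}$ fixes $w+w'$. Since $E_{u,v}D_x=D_{E_{u,v}x}$, the subgroup $\cZ'$ is $\mathcal E$-invariant, and so equals $\cZ_2(M)$. It is also spanned by the monomials, the $H(e_1,e_j)$ for $j\ge2$, and $H(e_1,f_2)$. These elements map to a basis of $\Ker C$.

Let $k=3$, and put $\cZ'=\sum_wD_w$. By the case $k=2$, $\cZ'$ is spanned by the monomials and the symbols $[w,u+v,u^*-v^*]$, and each $D_w$ injects into $\Lambda^3M$. Modulo monomials, the images of the $D_w$ for distinct basis vectors $w$ are independent. Hence $\cZ'$ maps isomorphically onto $\Ker C$.

Apply the case $k=2$ to $D_{u+v}$. Its generators lie in $D_u+D_v$ or in some $D_w$, with one exception, which we may take to be
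\[
X(u,v,w)=[u+v,\,u+w,\,u^*-v^*-w^*]
\]
for any one $w$. Since $X(u,w,v)=-X(u,v,w)$, the subgroups $D_{u+v}$ and $D_{u+w}$ have the same cyclic image modulo $\cZ'$. So this image is independent of $u$ and $v$. Given a generator of $\mathcal E$, we may choose $X$ with indices disjoint from its indices. It follows that $\cZ'+\Z X$ is $\mathcal E$-invariant, and so equals $\cZ_3(M)$.

Subtract from $X$ the element of $\cZ'$ with the same image. We obtain a generator $X_0$ of the kernel which involves only three indices, and these may be chosen freely. Thus $\mathcal E$ acts trivially on the kernel. On the other hand, $\mathcal E$ contains the map $-1$ on any four of the hyperbolic planes, and such a map negates $X_0$. Hence $2X_0=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Z}]
Choose a splitting $P=L\oplus\Z s$ extending the given lifts. Let $F_0\subset F_1\subset F_2\subset\cZ$ be spanned by the symbols with at least three, two and one entries equal to $s$, respectively. Then $\cZ/F_2=\cZ_3(L)$. The groups $F_0$, $F_1/F_0$ and $F_2/F_1$ are quotients of $\Z/2$, $\cZ_1(L)\otimes\Z/2$ and $\cZ_2(L)\otimes\Z/2$. The corresponding subquotients of $B$ are $\Z/2$, $L\otimes\Z/2$ and $\Lambda^2L\otimes\Z/2$.

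By Lemma \ref{lem:Zk}, the image of $\cZ$ in $\Lambda^3L$ is $\Ker C$, and $F_1$ maps isomorphically onto the corresponding subgroup of $B$. The map $\cZ_2(L)\otimes\Z/2\to\Lambda^2L\otimes\Z/2$ has image $\Ker C$, and its kernel is generated by $2e_1\wedge f_1$. The element $\eta$ represents this generator and vanishes in $B$. Hence the kernel of $F_2\to B$ is generated by $\eta$, and the image is the index $2$ subgroup on which $C$ vanishes.

Lift $X_0$ to $\cZ_0$ by the same formula, and expand its image in $\Y(L)$. The only terms with a repeated entry are
\[
Y(u,u,u^*-v^*-w^*)=Y(s,u,u^*-v^*-w^*),
\]
on which $C$ takes the value $1$. Since $\cZ_0/F_2$ has order at most $2$, it follows that $\cZ_0\to B$ is surjective with kernel generated by $\eta$.

Finally, write $p\in P$ as $\sum_j(p_je_j+p_j'f_j)+p_\partial\partial+p_ss$. Put $\beta(x,y)=\sum_jx_jy_j'$ and
\[
\Phi[x,y,w]=\sum_{\text{cyclic}}\Bigl(x_s\,\beta(y,w)+\sum_jx_jy_jw_j'\Bigr)\in\Z/2,
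\]
where the outer sum is over the cyclic permutations of $x,y,w$. On an isotropic subgroup $\beta$ is alternating. Hence $\Phi$ is symmetric, and $\Phi[x,x,y]=\beta(x,y)=\Phi[s,x,y]$. So $\Phi$ defines a homomorphism $\cZ\to\Z/2$, and $\Phi(\eta)=1$ by \eqref{eq:eta}. Thus $\eta\notin2\cZ$. Since $2\cZ_0\subset\Z\eta$, we conclude that $\eta\ne0$ and $2\cZ_0=0$.
\end{proof}

\end{document}
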